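\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Galg}{\mathbf{G}}
\newcommand{\Gt}{\widetilde{\mathbf{G}}}
\newcommand{\Halg}{\mathbf{H}}
\newcommand{\Balg}{\mathbf{B}}
\newcommand{\Ualg}{\mathbf{U}}
\newcommand{\Talg}{\mathbf{T}}
\newcommand{\Kalg}{\mathbf{K}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Zz}{\operatorname{Z}}
\newcommand{\Nn}{\operatorname{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hD}{\widehat{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
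\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Congruences for $p'$-characters]
{Congruences for the $p'$-characters of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Galg^F$ be a finite reductive group in good characteristic $p$, and let
$P$ be a Sylow $p$-subgroup. We prove that $|P:P'|$ divides the sum of the
squares of the $p'$-character degrees of $\Galg^F$, and that this remains true
over each central character. If the center of $\Galg$ is connected, the same
holds for all power sums of the suitably signed degrees, and for all mixed
moments of the character values on $P$. For a disconnected center we obtain a
modulus for all power sums which is sharp in general. The proof is uniform in
the type. It rests on a divisibility theorem of Ax--Katz type for sums over
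semisimple classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $P$ a Sylow $p$-subgroup of $G$.
Write $\Irr_{p'}(G)$ for the set of irreducible characters of $G$ whose degree
is not divisible by $p$. The McKay conjecture, now a theorem of Cabanes and
Sp\"ath~\cite{CS}, says that this set has the same size for $G$ and for
$\Nn_G(P)$. For reductive groups in defining characteristic, the case of a
connected center goes back to Green, Lehrer and Lusztig~\cite{GLL}.
Brunat~\cite{Br} proved the version relative to a central character for many
disconnected centers, and Maslowski~\cite{Ma} and Sp\"ath~\cite{Sp} completed
this case.

It is natural to ask how much $\Nn_G(P)$ says about the degrees and values of
these characters. The refinement of Isaacs and Navarro~\cite{IN} and its
strengthening by Turull (see~\cite{Tu} for the defining prime) concern the
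degrees modulo $p$. Hung, Mart\'inez and Navarro~\cite{HMN} study the size of
the sum of the squares of the $p'$-degrees. For $\Nn_G(P)$ this sum equals
$|\Nn_G(P):P'|$, so it is a multiple of $|P:P'|$. We show that reductive groups
satisfy a large family of congruences to this modulus.

Let $\Galg$ be a connected reductive group of semisimple rank $l$ over a field
$\F_q$ of characteristic $p$, with Frobenius map $F$. For
$\nu\in\Irr(\Zz(\Galg)^F)$, let $\Irr_s(\Galg^F|\nu)$ be the set of semisimple
characters of $\Galg^F$ lying over $\nu$. If $p$ is good for $\Galg$, then the
semisimple characters are exactly the $p'$-characters, and $|P:P'|=q^l$.

Each semisimple character $\chi$ has a standard sign, and we write
$\tchi=\pm\chi$. If the center is connected, the sign is the one for which
$\tchi$ takes the value $1$ on regular unipotent elements. In general it is
inherited from a regular embedding. In \S\ref{sub:disc} we define an integer
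$r\geq0$ in terms of fundamental weights. It is $0$ when the center is
connected. For example, $r=n-n/\gcd(n,q-1)$ for $\operatorname{SL}_n(q)$, and
$r=1$ for $\operatorname{Sp}_{2n}(q)$ with $q$ odd. Congruences between
rational numbers are taken in $\Z_{(p)}$.

\begin{theorem}\label{main}
Let $\nu\in\Irr(\Zz(\Galg)^F)$ and $k\in\Z$. In the following sums, $\chi$ runs
over $\Irr_s(\Galg^F|\nu)$.
\begin{enumerate}
\item[(a)] We have $\sum_\chi\chi(1)^2\equiv0\pmod{q^l}$.
\item[(b)] We have $\sum_\chi\tchi(1)^k\equiv0\pmod{q^{l-r}}$.
\item[(c)] Suppose that $\Zz(\Galg)$ is connected and that $p$ is good. Then
for all $m\geq0$ and all unipotent elements $u_1,\dots,u_m\in\Galg^F$,
$$\sum_\chi\tchi(1)^k\,\tchi(u_1)\cdots\tchi(u_m)\equiv0\pmod{q^l}.$$
\end{enumerate}
\end{theorem}

Parts (a) and (b) hold in every characteristic. The case $k=0$ of (b) concerns
the number of characters and is visible in the formulas of~\cite{Br}. The other
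cases do not follow from it term by term: for a connected center the signed
degrees are congruent to $1$ modulo $q$, but in general not modulo $q^2$.

\begin{corollary}\label{cor}
Suppose that $\Zz(\Galg)$ is connected and that $p$ is good. Let
$K_1,\dots,K_m$ be unipotent classes of $\Galg^F$. Then the number of tuples in
$K_1\times\dots\times K_m$ whose product is regular unipotent is divisible by
$|K_1|_p\cdots|K_m|_p$.
\end{corollary}

These results do not settle the refinements of the McKay conjecture for
arbitrary finite groups, and they produce no new bijection. In fact the
analogue of (a) fails for some solvable groups; see Example~\ref{ex}.

The article is arranged as follows. In Section~\ref{sec:depth} we attach a
depth to representations of the Weyl group. Section~\ref{sec:sums} contains the
main step, Theorem~\ref{ax}. It says that a product of trace functions of total
depth $d$, summed over the semisimple classes, is divisible by $q^{l-d}$. The
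depth thus plays the part of the degree in the theorems of Ax and Katz. We
deduce Theorem~\ref{main} and Corollary~\ref{cor} in Section~\ref{sec:char}. In
Section~\ref{sec:borel} we compare with the Borel subgroup and show that the
moduli cannot be improved in general.

\section{Fixed spaces of reflection subgroups}\label{sec:depth}

In this section and the next, $\Zz(\Galg)$ is connected and $\Halg$ is the dual
group, whose Frobenius map is also written $F$. Let $\Talg$ be an $F$-stable
maximal torus of $\Halg$, with Weyl group $W$. Put
$\Talg'=\Talg\cap[\Halg,\Halg]$, and let $V$ be the real span of the
cocharacters of $\Talg'$. Thus $\dim V=l$.

The group $\Gamma=W\rtimes\langle F\rangle$ acts on the set $\Talg$. The map
induced by $F$ on $V$ is $q\varphi$, with $\varphi$ of finite order. We let
$F\in\Gamma$ act on $V$ as $\varphi$, and we fix a $\Gamma$-invariant scalar
product. A \emph{$\Gamma$-module} means a finite-dimensional complex
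representation of $\Gamma$ with finite image.

Since $\Zz(\Galg)$ is connected, the stabilizer $W_t$ of any $t\in\Talg$ is
generated by the reflections $s_\alpha$ with $\alpha(t)=1$
\cite[Theorem~5.13]{DL}. If $J$ is a subset of a simple system of $W_t$, then
the parabolic subgroup $W_J$ is again a stabilizer, namely that of a general
point of $t\cdot(\bigcap_{\alpha\in J}\ker\alpha)^\circ$.

We say that a $\C W$-module $M$ has \emph{depth at most $d$} if the following
holds: whenever $W_t$ has rank greater than $d$, the sign character of $W_t$
does not occur in $M$. This property passes to submodules and quotients.

\begin{lemma}\label{tensor}
The module $(V\otimes\C)^{\otimes d}$ has depth at most $d$.
\end{lemma}

\begin{proof}
Suppose that $W_t$ has rank greater than $d$. Take the basis of $V$ formed by
the fundamental coweights of $W_t$ and a basis of $V^{W_t}$. Each of its
vectors is moved by at most one simple reflection of $W_t$. A tensor product of
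$d$ of them is therefore fixed by some simple reflection, and so it is killed
by $\sum_{w\in W_t}\det(w)w$.
\end{proof}

The next lemma uses the classical descent basis of a Coxeter group;
compare~\cite{So,GS}.

\begin{lemma}\label{basis}
Let $M$ have depth at most $d$, and let $S$ be a simple system of $W_t$. Then
there are a basis $\mathcal B$ of $M$ and subsets $S_b\subseteq S$, for
$b\in\mathcal B$, such that $|S\setminus S_b|\leq d$ and
$$M^{W_I}=\operatorname{span}\{b\in\mathcal B\mid I\subseteq S_b\}
\qquad\text{for all }I\subseteq S.$$
\end{lemma}

\begin{proof}
To a $\C W_t$-module $N$ attach the vector space $N$ together with its
subspaces $N^{s_\alpha}$, $\alpha\in S$. We claim that this system of subspaces
is a direct sum of one-dimensional systems.

First let $N=\C W_t$. For $w\in W_t$, let $S_w$ be the set of $\alpha\in S$
such that $s_\alpha w$ is shorter than $w$, and let $b_w$ be the sum of the
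elements of $W_{S_w}w$. As $w$ is the unique longest element of this coset, the
$b_w$ form a basis. For each $\alpha$, exactly $|W_t|/2=\dim N^{s_\alpha}$
elements $w$ satisfy $\alpha\in S_w$, and the corresponding $b_w$ are fixed by
$s_\alpha$. So they span $N^{s_\alpha}$, and the claim holds for $\C W_t$.
Every module is a direct summand of a multiple of $\C W_t$. The Krull--Schmidt
theorem for systems of subspaces now gives the claim in general.

Applied to $M$, this gives $\mathcal B$ and the sets $S_b$ with the displayed
property. Fix $b$ and put $J=S\setminus S_b$. For $\alpha\in J$, the coordinate
form $b^*$ vanishes on $M^{s_\alpha}$, so $b^*\circ s_\alpha=-b^*$. Hence the
sign character of $W_J$ occurs in $M$, and $|J|\leq d$.
\end{proof}

\section{Sums over semisimple classes}\label{sec:sums}

\subsection{The divisibility theorem}
Fix an $F$-stable coset $A$ of $\Talg'$ in $\Talg$, and a subgroup $D$ of
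$(\Zz(\Halg)\cap\Talg')^F$. The group $\hW=W\times D$ acts on $A$, with $D$
acting by translations. We let $D$ act trivially on $V$.

Since $\Zz(\Galg)$ is connected, the simply connected covering of
$[\Halg,\Halg]$ is bijective. We can therefore evaluate the fundamental weights
on $D$. Let $l_D$ be the number of those that are trivial on $D$. In
particular, $l_D=l$ if $D=1$.

Let $\mathcal S(A,D)$ be a set of representatives of the $W$-orbits in $A$ that
are stable under $F$ and $D$. For $t\in\mathcal S(A,D)$ and a $\Gamma$-module
$M$, put
$$\tau_M(t)=\Tr(\gamma\mid M^{W_t}),$$
where $\gamma$ is an element of the coset $WF$ fixing $t$. This does not depend
on the choice of $\gamma$.

\begin{theorem}\label{ax}
Let $M_1,\dots,M_m$ be $\Gamma$-modules, where $M_a$ has depth at most $d_a$,
and put $d=d_1+\dots+d_m$. Then
$$\Sigma=\sum_{t\in\mathcal S(A,D)}\tau_{M_1}(t)\cdots\tau_{M_m}(t)$$
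is $q^{\max(0,\,l_D-d)}$ times an algebraic integer.
\end{theorem}

For $m=0$ and $D=1$, this reflects Steinberg's count of semisimple classes. We
will express $\Sigma$ through point counts on cosets of subtori, and then show
that the coefficients of the small powers of $q$ vanish.

\subsection{Flats}
A \emph{flat} is an irreducible component of the set of points of $A$ fixed by
some subgroup of $\hW$. The flats form a finite poset $\mathcal L$ under
inclusion, and $\Gamma$ acts on it.

A flat $Y$ is a coset of a subtorus. We write $V_Y\subseteq V$ for the span of
the cocharacters of this subtorus, $\hW_Y$ and $W_Y$ for the pointwise
stabilizers of $Y$ in $\hW$ and $W$, and $N_Y$ for its setwise stabilizer in
$W$.

Each $t\in A$ lies in a smallest flat $Y(t)$, and $\hW_{Y(t)}$ is the
stabilizer $\hW_t$ of $t$. The map $X\mapsto V_X$ identifies the flats through
$t$ with the fixed spaces in $V$ of the subgroups of $\hW_t$.

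Every flat contains a flat reduced to a point. Indeed, if $\dim Y>0$, then some
root $\alpha$ is non-constant on $Y$. It takes the value $1$ there, so the fixed
set of $s_\alpha$ in $Y$ is non-empty and of smaller dimension.

We call $Y$ \emph{admissible} if the projection $\hW_Y\to D$ is onto. A flat
contained in an admissible flat is admissible. The union $A_D$ of the
admissible flats is the set of points whose $W$-orbit is $D$-stable.

\begin{lemma}\label{dim}
Every irreducible component of $A_D$ has dimension $l_D$.
\end{lemma}

\begin{proof}
Translating by a central element and passing to the bijective covering, we may
suppose that $A$ is a maximal torus of a simply connected group. By
\cite[Theorem~6.1]{St}, the orbit sums of the fundamental weights $\omega_i$
identify $A/W$ with affine $l$-space. An element $z\in D$ multiplies the $i$th
coordinate by $\omega_i(z)$. The fixed set of $D$ is thus a linear subspace of
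dimension $l_D$. Its preimage in $A$ is $A_D$, and $W$ permutes the irreducible
components of this preimage transitively.
\end{proof}

\subsection{A resolution}
We consider functors from $\mathcal L$ to finite-dimensional complex vector
spaces. For $Y\in\mathcal L$, let $E_Y$ be the simple functor supported at $Y$.
Let $I_Y$ be its injective hull: $I_Y(X)=\C$ if $X\subseteq Y$, and $I_Y(X)=0$
otherwise. Every functor $g$ has a finite minimal injective resolution
\begin{equation}\label{res}
0\to g\to I^0\to I^1\to\cdots,\qquad
I^n=\bigoplus_{Y\in\mathcal L}C^n_Y(g)\otimes I_Y,
\end{equation}
where $C^n_Y(g)=\Ext^n(E_Y,g)$.

To construct it, choose for each $Y$ a projection of $g(Y)$ onto the common
kernel $C^0_Y(g)$ of the maps $g(Y)\to g(X)$, $X\supsetneq Y$. These
projections embed $g$ in $I^0$, and one repeats the process with the cokernel.
The largest dimension of a flat in the support drops at each step. We record
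three properties.
\begin{enumerate}
\item[(R1)] If $g$ is equivariant for a finite group acting on $\mathcal L$,
then the projections, and hence \eqref{res}, can be chosen equivariant.
\item[(R2)] By minimality, the differential sends $C^n_Y(g)\otimes I_Y$ into
the summands indexed by flats strictly contained in $Y$.
\item[(R3)] The restriction of \eqref{res} to $\{X\mid X\supseteq Y\}$ is again
a minimal injective resolution. So $C^n_Y(g)$ depends only on the restriction
of $g$ to this subposet.
\end{enumerate}

We apply this to the functor $f$ given by
$$f(Y)=\begin{cases}
M_1^{W_Y}\otimes\dots\otimes M_m^{W_Y}&\text{if $Y$ is admissible,}\\
0&\text{otherwise.}\end{cases}$$
The maps between admissible flats are the inclusions. This functor is
equivariant for a finite quotient of $\Gamma$.

\subsection{A vanishing result}

\begin{lemma}\label{local}
Let $\{t\}$ be an admissible flat, and suppose that $d<l_D$. Then for every
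flat $Y$ through $t$ and every $n$,
$$\bigl(C^n_Y(f)\otimes\det V_Y\bigr)^{N_Y\cap W_t}=0.$$
\end{lemma}

\begin{proof}
Choose a finite $W_t$-stable set of linear hyperplanes of $V$ which includes
the reflecting hyperplanes of $W_t$, and such that $V_X$ is an intersection of
its members for each flat $X$ through $t$. These hyperplanes cut $V$ into
relatively open cones. For such a cone $\sigma$, let $X(\sigma)$ be the
smallest flat through $t$ with $\sigma\subseteq V_{X(\sigma)}$, and let
$\operatorname{or}(\sigma)$ be its orientation line. For a functor $g$, put
$$K^i(g)=\bigoplus_{\dim\sigma=i}g(X(\sigma))\otimes\operatorname{or}(\sigma),$$
with the cellular coboundary map. The complex $K(g)$ is exact as a functor of
$g$. We compute the cohomology of $K(f)^{W_t}$ in two ways.

\smallskip
\emph{First computation.} Let $\mathcal C\subseteq V$ be the closed chamber of
$W_t$ defined by a simple system $S$, and let $\hD$ be its stabilizer in
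$\hW_t$. Then $\hW_t=W_t\rtimes\hD$, and $\hD$ maps isomorphically onto $D$.
The stabilizer of $v\in\mathcal C$ in $\hW_t$ is $W_{I(v)}\rtimes\hD_v$, where
$I(v)=\{\alpha\in S\mid\alpha(v)=0\}$. It maps onto $D$ if and only if
$v\in\mathcal C^{\hD}$.

Hence the union of the spaces $V_X$, for $X$ admissible through $t$, is
$W_t\cdot\mathcal C^{\hD}$. Since $\{t\}$ is a flat, we have $V^{\hW_t}=0$. So
the simple roots identify $\mathcal C^{\hD}$ with $[0,\infty)^{S/\hD}$, and
Lemma~\ref{dim} gives $|S/\hD|=l_D$.

Each $W_t$-orbit of cones has exactly one member in $\mathcal C$, and the
stabilizer of that member in $W_t$ fixes it pointwise. Therefore $K(f)^{W_t}$
is the cellular cochain complex of $\mathcal C^{\hD}$ in which the cone
containing $v$ has coefficients $\bigotimes_aM_a^{W_{I(v)}}$.

Choose a basis of each $M_a$ as in Lemma~\ref{basis}. For a tensor
$b=b_1\otimes\dots\otimes b_m$ of basis vectors, let $J_b$ be the union of the
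sets $S\setminus S_{b_a}$. Then $|J_b|\leq d$. Our complex is a direct sum of
subcomplexes indexed by the tensors $b$, and the one indexed by $b$ computes
the compactly supported cohomology of
$$\{v\in\mathcal C^{\hD}\mid\alpha(v)>0\text{ for all }\alpha\in J_b\}.$$
This set is a product of $l_D$ half-lines, at most $d$ of which are open. As
$d<l_D$, one factor is $[0,\infty)$, whose compactly supported cohomology is
zero. So $K(f)^{W_t}$ is acyclic.

\smallskip
\emph{Second computation.} The argument is of the kind used for the
Goresky--MacPherson formula; compare~\cite{GMP,ZZ}. Apply $K$ to an equivariant
resolution \eqref{res} of $f$. For a flat $X$ through $t$, the complex $K(I_X)$
computes the compactly supported cohomology of $V_X$, which is $\det V_X$ in
degree $\dim X$. For the other flats it is zero. We obtain a $W_t$-equivariant
spectral sequence converging to $H^*(K(f))$, whose first page is
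\begin{equation}\label{E1}
\bigoplus_n\bigoplus_{X\ni t}C^n_X(f)\otimes\det V_X.
\end{equation}

A class in the summand $(n,X)$ is represented by an element of
$C^n_X(f)\otimes K^{\dim X}(I_X)$. The cellular differential kills this
element, since it has top degree. The differential of the resolution also kills
it, by (R2), because $K^{\dim X}(I_{X'})=0$ for $X'\subsetneq X$. Thus every
class on the first page is represented by a cocycle of the total complex, and
the spectral sequence degenerates.

It follows that $H^*(K(f))$ is isomorphic to \eqref{E1} as a $W_t$-module. By
the first computation, \eqref{E1} has no non-zero $W_t$-invariants. The lemma
follows by Frobenius reciprocity.
\end{proof}

\begin{proposition}\label{vanish}
Let $Y$ be a flat, and let $0\leq j\leq\dim Y$ with $j<l_D-d$. Then for all
$n$,
$$\bigl(C^n_Y(f)\otimes\Lambda^{\dim Y-j}V_Y\bigr)^{N_Y}=0.$$
\end{proposition}

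\begin{proof}
If $Y$ is not admissible, then $C^n_Y(f)=0$ by (R3). Otherwise choose a flat
$\{t\}\subseteq Y$. It is admissible.

Let $f'$ be the functor obtained by adding $j$ copies of $V\otimes\C$ to the
list $M_1,\dots,M_m$. Thus $f'(X)=f(X)\otimes(V^{W_X})^{\otimes j}$. By
Lemma~\ref{tensor}, the new list has total depth at most $d+j<l_D$, so
Lemma~\ref{local} applies to $f'$.

For $X\supseteq Y$ we have $V^{W_X}=V_Y\oplus(V^{W_X}\cap V_Y^\perp)$. So on
the flats containing $Y$, the functor $f\otimes V_Y^{\otimes j}$ is an
$N_Y$-equivariant direct summand of $f'$. By (R3), the $N_Y$-module
$C^n_Y(f)\otimes\Lambda^jV_Y$ is a direct summand of $C^n_Y(f')$. Finally,
$V_Y$ is self-dual, so
$\Lambda^jV_Y\otimes\det V_Y\simeq\Lambda^{\dim Y-j}V_Y$. The result now
follows from Lemma~\ref{local} for $f'$.
\end{proof}

\subsection{Proof of Theorem~\ref{ax}}
An $F$-stable $W$-orbit with representative $t$ has $|W:W_t|$ points, and each
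of them is fixed by $|W_t|$ elements of $WF$. Hence
$$\Sigma=\frac1{|W|}\sum_{\gamma\in WF}\ \sum_{t\in A^\gamma}
\Tr\bigl(\gamma\mid f(Y(t))\bigr).$$
Evaluating an equivariant resolution of $f$ at $Y(t)$, we get
$$\Sigma=\frac1{|W|}\sum_{Y\in\mathcal L}\
\sum_{\substack{\gamma\in WF\\ \gamma Y=Y}}|Y^\gamma|
\sum_n(-1)^n\Tr\bigl(\gamma\mid C^n_Y(f)\bigr).$$
By Lang's theorem and the order formula for a torus,
$$|Y^\gamma|=\det(q-\gamma\mid V_Y)
=\sum_j(-1)^{\dim Y-j}q^j\Tr\bigl(\gamma\mid\Lambda^{\dim Y-j}V_Y\bigr).$$
The elements of $WF$ stabilizing $Y$, if there are any, form a coset
$N_Y\gamma_Y$. Averaging over this coset gives
$$\Sigma=\sum_Y\sum_{n,j}(-1)^{n+\dim Y-j}\,q^j\,
\Tr\Bigl(\gamma_Y\Bigm|
\bigl(C^n_Y(f)\otimes\Lambda^{\dim Y-j}V_Y\bigr)^{N_Y}\Bigr),$$
where $Y$ now runs over representatives of the $F$-stable $W$-orbits of flats.
Each trace is a sum of roots of unity. By Proposition~\ref{vanish}, it is zero
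when $j<l_D-d$. \qed

\section{Moments of semisimple characters}\label{sec:char}

\subsection{Groups with connected center}
We keep the above notation. The semisimple characters $\chi_t$ of $\Galg^F$ are
indexed by the $F$-stable $W$-orbits in $\Talg$. The torus $\Talg/\Talg'$ is
dual to $\Zz(\Galg)$, and the central character of $\chi_t$ corresponds to the
image of $t$ in $(\Talg/\Talg')^F$. Hence $\Irr_s(\Galg^F|\nu)$ is indexed by
$\mathcal S(A,1)$, for one $F$-stable coset $A$ of $\Talg'$.

For $\gamma\in WF$, let $Q_\gamma$ be the Green function of the maximal torus
of $\Galg$ dual to $(\Talg,\gamma)$. If $\gamma$ fixes $t$ and $u$ is
unipotent, then \cite[Theorem~10.7]{DL} (see also \cite[Chapter~14]{DM}) gives
\begin{equation}\label{ss}
\tchi_t(u)=\frac1{|W_t|}\sum_{w\in W_t}Q_{w\gamma}(u).
\end{equation}
These values are rational integers.

\begin{lemma}\label{green}
Let $u\in\Galg^F$ be unipotent, and suppose that $u=1$ or that $p$ is good.
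Then there are finitely many algebraic integers $a_i$, integers $e_i\geq0$ and
$\Gamma$-modules $M_i$ of depth at most $e_i$ such that, for all $t$,
$$\tchi_t(u)=\sum_ia_i\,q^{e_i}\,\tau_{M_i}(t).$$
\end{lemma}

\begin{proof}
By \eqref{ss}, it suffices to write
$Q_\gamma(u)=\sum_ia_iq^{e_i}\Tr(\gamma\mid M_i)$.

Let $H_j$ be the component of degree $j$ of the coinvariant algebra of $W$. The
degree formula for Deligne--Lusztig characters reads
\begin{equation}\label{coinv}
Q_\gamma(1)=\sum_jq^j\Tr(\gamma\mid H_j);
\end{equation}
see \cite[\S2.9, \S7.5, \S11.1]{Ca}. As $H_j$ is a quotient of
$(V\otimes\C)^{\otimes j}$, it has depth at most $j$. This settles the case
$u=1$.

Now let $p$ be good. For $E\in\Irr(W)$, let $d_E$ be the dimension of the
Springer fiber over the unipotent class of $\Galg$ attached to $E$. Our
convention is that $d_E=0$ for the trivial representation. We use two known
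facts.
\begin{enumerate}
\item[(i)] For each $F$-stable $E$, choose an extension $\widetilde E$ to a
$\Gamma$-module. Then
$Q_\gamma(u)=\sum_Ea_E(u)\,q^{d_E}\Tr(\gamma\mid\widetilde E)$, where the
$a_E(u)$ are algebraic integers independent of $\gamma$. This is part of the
Lusztig--Shoji description of Green functions; see \cite[\S2.8]{GM}.
\item[(ii)] If $E_0$ is a special representation of $W_t$ with $b$-invariant
$b$, then every constituent $E$ of $\Ind_{W_t}^W(E_0)$ satisfies $d_E\geq b$.
See \cite[Theorem~10.7]{Lu} and \cite[\S2]{GH}.
\end{enumerate}
The sign character of $W_t$ is special. Its $b$-invariant is the number of
positive roots of $W_t$, which is at least the rank. So (ii) shows that $E$ has
depth at most $d_E$, and (i) is the required expression.
\end{proof}

By \eqref{ss} and \eqref{coinv}, we have $\tchi_t(1)\equiv1\pmod q$.

\begin{proposition}\label{conn}
Let $k\in\Z$ and let $u_1,\dots,u_m\in\Galg^F$ be unipotent. Suppose that $m=0$
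or that $p$ is good. Then for all $A$ and $D$ as in Section~\ref{sec:sums},
$$\sum_{t\in\mathcal S(A,D)}\tchi_t(1)^k\,\tchi_t(u_1)\cdots\tchi_t(u_m)
\equiv0\pmod{q^{l_D}}.$$
\end{proposition}

\begin{proof}
The degrees are units modulo $q^{l_D}$, so we may suppose that $k\geq0$. Expand
each of the $k+m$ factors by Lemma~\ref{green}. The sum becomes a combination,
with algebraic integer coefficients, of terms $q^d\Sigma$, where $\Sigma$ and
$d$ are as in Theorem~\ref{ax}. Each such term is divisible by $q^{l_D}$. Since
the sum is a rational integer, the result follows.
\end{proof}

Taking $D=1$ proves Theorem~\ref{main}(c).

\begin{proof}[Proof of Corollary~\ref{cor}]
The regular unipotent elements form a single class, with centralizer of order
$|\Zz(\Galg)^F|q^l$. On this class $\tchi=1$ for semisimple $\chi$, and all
other irreducible characters vanish~\cite{GLL}. Choose $u_i\in K_i$. By the
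class multiplication formula, the number of tuples is
$$\frac{|K_1|\cdots|K_m|}{|\Zz(\Galg)^F|\,q^l}
\sum_\chi\tchi(1)^{1-m}\,\tchi(u_1)\cdots\tchi(u_m),$$
where $\chi$ runs over the semisimple characters. Now apply
Theorem~\ref{main}(c).
\end{proof}

\subsection{Groups with arbitrary center}\label{sub:disc}
Now let $\Galg$ be arbitrary, and choose a regular embedding
$\Galg\subseteq\Gt$. We use the preceding notation for $\Gt$, so that $\Halg$
is dual to $\Gt$. The kernel $\Kalg$ of the dual map $\Halg\to\Galg^*$ is a
central torus. Put $D_0=\Kalg^F\cap\Talg'$, and define
$$r=l-l_{D_0}.$$
Thus $r$ is the number of fundamental weights that are non-trivial on $D_0$.

We recall the following from \cite[Chapter~14]{DM} and \cite[\S1.7,
\S2.5]{GM}. The group $\Kalg^F$ is identified with $\Irr(\Gt^F/\Galg^F)$ and
has order prime to $p$. Tensoring by $z\in\Kalg^F$ sends $\chi_t$ to
$\chi_{zt}$, preserving the sign. Restrictions of irreducible characters from
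$\Gt^F$ to $\Galg^F$ are multiplicity free. The semisimple characters of
$\Galg^F$ are the constituents of the restrictions of the $\chi_t$, and we give
each constituent the sign of $\chi_t$.

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
Let $D_t$ be the stabilizer of $\chi_t$ in $\Kalg^F$. If $zt$ is $W$-conjugate
to $t$, then $z\in\Talg'$. Hence $D_t\leq D_0$. By Clifford theory, the
restriction of $\chi_t$ has $|D_t|$ constituents, all of the same degree, and
it is shared by exactly $|\Kalg^F:D_t|$ irreducible characters of $\Gt^F$.
Therefore
\begin{equation}\label{cliff}
\sum_{\chi\in\Irr_s(\Galg^F|\nu)}\tchi(1)^k
=\frac1{|\Kalg^F|}\sum_A\ \sum_{t\in\mathcal S(A,1)}|D_t|^{2-k}\,\tchi_t(1)^k,
\end{equation}
where $A$ runs over the cosets corresponding to the extensions of $\nu$ to
$\Zz(\Gt)^F$.

For $k=2$ the factor $|D_t|^{2-k}$ disappears, and Proposition~\ref{conn} with
$D=1$ gives (a).

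For general $k$, M\"obius inversion on the subgroups of $D_0$ gives numbers
$c(D)\in\Z_{(p)}$ such that $|D'|^{2-k}=\sum_{D\leq D'}c(D)$ for all
$D'\leq D_0$. The inner sum in \eqref{cliff} is then
$$\sum_{D\leq D_0}c(D)\sum_{t\in\mathcal S(A,D)}\tchi_t(1)^k.$$
Since $l_D\geq l_{D_0}=l-r$, Proposition~\ref{conn} gives (b).
\end{proof}

\section{Borel subgroups and sharpness}\label{sec:borel}

Let $\Balg$ be an $F$-stable Borel subgroup of $\Galg$, with unipotent radical
$\Ualg$. Then $P=\Ualg^F$ is a Sylow $p$-subgroup, with normalizer $\Balg^F$.

\begin{remark}\label{borel}
Suppose that $\Zz(\Galg)$ is connected and that $p$ is good. Then $P/P'$ is a
product of groups of order $q^{|\omega|}$, indexed by the $F$-orbits $\omega$
of simple roots. For each set $J$ of orbits, the group $\Balg^F$ has
$\prod_{\omega\notin J}(q^{|\omega|}-1)$ irreducible characters over $\nu$
whose restriction to $P$ is the sum of the linear characters with support $J$.
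These are all its $p'$-characters over $\nu$; see \cite[\S5]{Br}. If we give
them the sign $(-1)^{|J|}$, then the sum in Theorem~\ref{main}(c), formed for
$\Balg^F$ and elements $u_i\in P$, equals
$$\prod_\omega\Bigl(q^{|\omega|}-1+(1-q^{|\omega|})^{k+n_\omega}\Bigr).$$
Here $n_\omega$ is the number of indices $i$ for which $u_i$ has trivial
$\omega$-component. This product is divisible by $q^l$. So the signed moments
for $\Galg^F$ and for $\Balg^F$ agree modulo $|P:P'|$.
\end{remark}

For split $\Galg$ and $m=0$, the product above is congruent to $(1-k)^lq^l$
modulo $q^{l+1}$. The next result shows that the agreement persists to this
order for general linear groups, but not in general.

\begin{proposition}\label{sharp}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] For $\Galg^F=\operatorname{GL}_n(q)$ and all $k$ and $\nu$,
$$\sum_{\chi\in\Irr_{p'}(\Galg^F|\nu)}\tchi(1)^k
\equiv(1-k)^{n-1}q^{n-1}\pmod{q^n}.$$
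\item[(b)] For $\Galg^F=\operatorname{SO}_{2n+1}(q)$ with $q$ odd,
$$\sum_{\chi\in\Irr_{p'}(\Galg^F)}\chi(1)^2
\equiv(\lfloor n/2\rfloor+1)(-q)^n\pmod{q^{n+1}}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The characters are indexed by the monic polynomials $h\in\F_q[x]$ of degree
$n$ with a given non-zero constant term. Let $\delta$ be the multiplicative
function with $\delta(\pi^e)=\prod_{i=1}^e(1-q^{i\deg\pi})$ for irreducible
$\pi$. Then $\tchi_h(1)=\delta(h)^{-1}\prod_{i=1}^n(1-q^i)$. The last product
is $1$ modulo $q$, so it suffices to prove the congruence for
$\sum_h\delta(h)^{-k}$.

Write $\delta(h)^{-k}=\sum_{g\mid h}c(g)$. Then $c$ is multiplicative, and
$q^{-e\deg\pi}c(\pi^e)\equiv k\pmod q$ for $e\geq1$. A monic polynomial $g$ of
degree less than $n$ with $g(0)\neq0$ divides exactly $q^{n-1-\deg g}$ of the
polynomials $h$. Put $\theta(u)=1+ku/(1-u)$. Modulo $q$, the number
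$q^{1-n}\sum_h\delta(h)^{-k}$ is then the coefficient of $u^{n-1}$ in
$$(1-u)^{-1}\prod_{\pi\neq x}\theta(u^{\deg\pi}).$$
Write $\theta(u)=\prod_j(1-u^j)^{-b_j}$ with $b_j\in\Z$. Since
$$\prod_{\pi\neq x}(1-u^{\deg\pi})^{-1}=\frac{1-u}{1-qu}\equiv1-u\pmod q,$$
our series is congruent to $(1-u)^{-1}\theta(u)^{-1}=(1-(1-k)u)^{-1}$. This
proves (a).

(b) The semisimple classes of the dual group $\operatorname{Sp}_{2n}(q)$ are
indexed by all monic polynomials of degree $n$ in $y=x+x^{-1}$. For an
irreducible $\pi\neq y\pm2$, put $\epsilon_\pi=1$ if $x^2-yx+1$ splits over
$\F_q[y]/(\pi)$, and $\epsilon_\pi=-1$ otherwise. The centralizer orders now
give
$$\delta(\pi^e)=\prod_{i=1}^e\bigl(1-(\epsilon_\pi q^{\deg\pi})^i\bigr),
\qquad\delta\bigl((y\pm2)^e\bigr)=\prod_{i=1}^e(1-q^{2i}).$$
We argue as in (a), with $k=2$ and $\theta(u)=(1-u^2)/(1-u)^2$. The divisors
$g$ that are multiples of $y\pm2$ contribute multiples of $q^{n+1}$. So we need
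the coefficient of $u^n$, modulo $q$, in
$$(1-u)^{-1}\prod_{\pi\neq y\pm2}\theta(\epsilon_\pi u^{\deg\pi})
=\frac{L(u)^2}{(1-u)Z(u^2)}.$$
Here $L(u)=\prod_\pi(1-\epsilon_\pi u^{\deg\pi})^{-1}$, and
$Z(u)=(1-u)^2/(1-qu)$ is the zeta function of the $y$-line without $\pm2$. The
product $Z(u)L(u)$ is the zeta function of the $x$-line without $0,\pm1$, so
$L(u)=1-u$. The series is therefore congruent to $(1-u)/(1-u^2)^2$, in which
$u^n$ has coefficient $(-1)^n(\lfloor n/2\rfloor+1)$.
\end{proof}

By (a) and \eqref{cliff}, for $\operatorname{GL}_n(q)$ and
$\operatorname{SL}_n(q)$ the sum of the squares of the $p'$-degrees has
$p$-part exactly $|P:P'|$. So the moduli in Theorem~\ref{main}(a) and (c) are
sharp. By (b), the $p$-part can be larger for other groups.

The modulus in Theorem~\ref{main}(b) is also sharp. For odd $q$, the group
$\operatorname{Sp}_{2n}(q)$ has $q^n+3q^{n-1}$ semisimple
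characters~\cite{Br}, and for $p>3$ this number has $p$-part
$q^{n-1}=q^{l-r}$.

\begin{example}\label{ex}
The divisibility does not hold for all finite groups. Let $p=2$ and
$G=(\F_2^2)^m\rtimes\operatorname{GL}_2(2)$, with the diagonal action and
$m\geq4$. Then $|P:P'|=2^{m+1}$. The characters of odd degree are two linear
characters and $2(2^m-1)$ characters of degree $3$. The sum of the squares of
their degrees is $18\cdot2^m-16$, whose $2$-part is $16$.
\end{example}

\end{document}
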